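\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{st}{Statement}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemm}{Lemma}[section]
\newtheorem{Defin}{Definition}[section]
\newenvironment{demo}{\noindent{\bf Proof: }}{\hfill $\diamond$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{\Large On the Palis Problem for Multidimensional Morse-Smale Diffeomorphisms with Heteroclinic Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.~Palis asked which Morse-Smale diffeomorphisms are time one maps of topological flows. The answer is known in dimensions two and three, and for diffeomorphisms of spheres without heteroclinic intersections. We admit heteroclinic intersections and obtain two results. Suppose that the components of the intersections of stable with unstable manifolds of distinct periodic points are contractible and are not points. Then, in every dimension, a finite category with an automorphism is a complete invariant of topological conjugacy, and the diffeomorphism embeds into a flow if and only if it preserves each component. Without the contractibility assumption the Palis problem is algorithmically unsolvable on $S^n$ for every $n\geq 5$, and so is the conjugacy problem.
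\end{abstract}

\sloppy

\section{Introduction and statements of results}

Throughout the paper $M^n$ is a smooth closed connected manifold, $n\geq 1$. A {\it topological flow} on a space is a continuous action $X^t$ of the group $\R$, and a homeomorphism $f$ {\it embeds} into this flow if $f=X^1$. A diffeomorphism $f$ of $M^n$ is {\it Morse-Smale} if its non-wandering set $\Omega_f$ consists of finitely many hyperbolic periodic points whose stable and unstable manifolds meet transversally. Such diffeomorphisms are structurally stable~\cite{PS}, so for them embeddability is not affected by $C^1$-small perturbations.

J.~Palis~\cite{Pa} observed that an embedding into a topological flow forces the following {\it Palis conditions}:
\begin{itemize}
\item[(1)] every periodic point is fixed;
\item[(2)] $f$ preserves the orientation of each of the manifolds $W^s_p$, $W^u_p$;
\item[(3)] no component of an intersection $W^u_p\cap W^s_q$, $p\neq q$, is compact.
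\end{itemize}
He proved the converse for surfaces and posed the problem for higher dimensions. For $n=3$ separatrices can be wild, and a criterion taking this into account was found in~\cite{GGMP}. For $n\geq 4$, V.~Grines, E.~Gurevich and O.~Pochinka~\cite{GGP} proved that the Palis conditions suffice on $S^n$ when the invariant manifolds of distinct saddles are disjoint. They also showed, using examples from~\cite{MZ13} and~\cite{MP}, that neither of these two restrictions can simply be dropped.

The problem is closely tied to topological classification. Gradient-like systems on surfaces are classified by graphs~\cite{Pe},~\cite{BG}, and Morse-Smale diffeomorphisms of 3-manifolds by their schemes~\cite{BGP}. For $n\geq4$ there is a combinatorial classification on spheres without heteroclinic intersections~\cite{GGPM}, and a general reduction to conjugacy near an attractor~\cite{MZ18}. Heteroclinic intersections are a serious difficulty even for flows with two saddles~\cite{Gu}. We do not know of earlier results on either problem that admit, for $n\geq 4$, heteroclinic intersections of all dimensions and chains of saddles of any length.

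Put $\lambda_p=\dim W^u_p$ and $H(p,q)=W^u_p\cap W^s_q$. A {\it cell} of $f$ from $p$ to $q$ is a connected component of $H(p,q)$, where $p\neq q$ are periodic points. It is a manifold of dimension $\lambda_p-\lambda_q$, and $M^n\setminus\Omega_f$ is the disjoint union of the cells. Denote by $\mathcal G(M^n)$ the class of Morse-Smale diffeomorphisms that satisfy condition (3).

\begin{Defin}
A diffeomorphism $f\in\mathcal G(M^n)$ is called cellular if all its cells are contractible.
\end{Defin}

We show in Proposition~\ref{category} that every $f\in\mathcal G(M^n)$ has finitely many cells and that they can be multiplied. Namely, let $F$ be an iterate of $f$ preserving each periodic point and each cell, and let $a_1\subset H(p,r)$, $a_2\subset H(r,q)$ be cells. The orbits of $F$ in $H(p,q)$ that pass close enough to given points of $a_1$ and $a_2$ lie in a single cell $a_1a_2$, which depends only on $a_1$ and $a_2$. We obtain a finite category $\mathcal C_f$ whose objects are the periodic points and whose non-identity morphisms are the cells. The diffeomorphism induces an automorphism $f_\#$ of $\mathcal C_f$.

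Let $K_f$ be the nerve of $\mathcal C_f$. This polyhedron has a vertex for each periodic point and a simplex with vertices $q_0,\dots,q_l$ for each string of cells $a_j\subset H(q_{j-1},q_j)$, $1\leq j\leq l$. The faces of this simplex are obtained by deleting $a_1$, deleting $a_l$, or multiplying two adjacent cells. The barycentric coordinates are functions $t_p:K_f\to[0,1]$, $p\in\Omega_f$. The {\it canonical flow} $\Phi^s$ preserves every simplex and is given by
\begin{equation}\label{canon}
t_p(\Phi^s y)=\frac{e^{-s\lambda_p}\,t_p(y)}{\sum_{q}e^{-s\lambda_q}\,t_q(y)}.
\end{equation}
The automorphism $f_\#$ acts on $K_f$ as a periodic simplicial map commuting with $\Phi^s$.

\begin{Th}\label{class}
Every cellular diffeomorphism $f:M^n\to M^n$ is topologically conjugate to the homeomorphism $f_\#\Phi^1:K_f\to K_f$. Two cellular diffeomorphisms $f,\tilde f$ are topologically conjugate if and only if some isomorphism $\mathcal C_f\to\mathcal C_{\tilde f}$ conjugates $f_\#$ with $\tilde f_\#$.
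\end{Th}

\begin{Th}\label{emb}
A cellular diffeomorphism embeds into a topological flow if and only if it maps each of its cells onto itself. In particular, some iterate of every cellular diffeomorphism embeds into a topological flow.
\end{Th}

When cells may have non-trivial fundamental groups, the answer depends on arbitrary finitely presented groups.

\begin{Th}\label{words}
Let $n\geq5$, let $M^n$ be any manifold as above, and let $G$ be a finitely presented group with trivial center. To every word $w$ in the generators of $G$ one can assign a Morse-Smale diffeomorphism $f_w:M^n\to M^n$ with the following properties:
\begin{itemize}
\item[i)] $f_w$ satisfies the Palis conditions, is isotopic to the identity and preserves each of its cells;
\item[ii)] for $k\geq 1$ the iterate $f_w^k$ embeds into a topological flow if and only if $w^k=1$ in $G$;
\item[iii)] $f_w$ is topologically conjugate to the diffeomorphism $f_\varnothing$ of the empty word if and only if $w=1$ in $G$.
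\end{itemize}
\end{Th}

Call a map $S^n\to S^n$ {\it algebraic} if it has the form $x\mapsto\mathbf P(x)/|\mathbf P(x)|$, where $\mathbf P:\R^{n+1}\to\R^{n+1}$ is a polynomial map with rational coefficients and without zeros on $S^n$. Such a map is specified by finitely many integers. By structural stability, every Morse-Smale diffeomorphism of $S^n$ is conjugate to an algebraic one.

\begin{Th}\label{undec}
Let $n\geq5$. There is no algorithm which, given an algebraic Morse-Smale diffeomorphism of $S^n$ satisfying the Palis conditions, decides whether it embeds into a topological flow. There is also no algorithm which decides whether two such diffeomorphisms are topologically conjugate.
\end{Th}

\section{Comments to Theorems~\ref{class}--\ref{undec}}

For $n=2$ every diffeomorphism from $\mathcal G(M^2)$ that has a saddle is cellular. Thus Theorem~\ref{emb} extends the theorem of Palis to all dimensions, and $\mathcal C_f$ plays the role of the Peixoto graph. The class of cellular diffeomorphisms is $C^1$-open and closed under direct products. It contains the maps $x\mapsto Ax/|Ax|$ of $S^n$, where $A$ is diagonal with distinct positive entries; in this example any two saddles of different indices are joined by heteroclinic orbits. Tameness of the invariant manifolds is not assumed in Theorem~\ref{class}. The conjugacy carries their closures onto subcomplexes of $K_f$.

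Theorem~\ref{emb} complements the theorem of~\cite{GGP} and does not contain it, because a separatrix of dimension at least two without heteroclinic intersections is a non-contractible cell. Theorem~\ref{words} shows that contractibility cannot be omitted from Theorem~\ref{emb}. By Theorem~\ref{undec}, for $n\geq5$ no effectively verifiable conditions can be added to those of Palis to obtain a general criterion. We do not know whether Theorem~\ref{undec} holds for $n=4$. We also do not determine which categories come from diffeomorphisms, and we do not claim that the flow in Theorem~\ref{emb} can be made smooth.

Several ideas are borrowed. The polyhedron $K_f$ is a finite analogue of the classifying space that R.~Cohen, J.~Jones and G.~Segal~\cite{CJS} associate with a gradient flow (see also~\cite{CL}), and broken orbits imitate the broken trajectories of Morse theory. There the flow is given, whereas here it has to be produced. The patching in Section~\ref{ends} follows the method of~\cite{EK},~\cite{Si}. Creating a saddle and a sink along a prescribed invariant curve is a device used in~\cite{BGMP} to obtain wild separatrices. Reductions of geometric questions to the word problem go back to A.~Markov and S.~Novikov; see~\cite{NW} for the case of knots.

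\section{The scheme of the proof of Theorem~\ref{class}}\label{scheme}

Let $f\in\mathcal G(M^n)$, $K=K_f$ and $g=f_\#\Phi^1$. For a cell $a$ denote by $a'\subset K$ the union of the open simplices whose strings have product $a$. Let $M_d$ be the union of $\Omega_f$ and the cells of dimension at most $d$. Let $K_d$ be the union of the vertices and the corresponding sets $a'$; it is a subcomplex of $K$.

\begin{Defin}
A $d$-conjugacy is a homeomorphism $h:M_d\to K_d$ such that $hf=gh$, $h(p)=p$ for $p\in\Omega_f$, and $h(a)=a'$ for all cells $a\subset M_d$.
\end{Defin}

The identity map of $\Omega_f$ is a $0$-conjugacy, and an $n$-conjugacy conjugates $f$ with $g$. Hence the main part of Theorem~\ref{class} follows from the next lemma.

\begin{Lemm}\label{key}
If all $d$-dimensional cells of $f\in\mathcal G(M^n)$ are contractible, then every $(d-1)$-conjugacy extends to a $d$-conjugacy.
\end{Lemm}

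In Section~\ref{graded} we compactify the orbit spaces of the cells by broken orbits and show that these compactifications have the same local structure for $f$ and for $g$. In Section~\ref{ends} we extend a $(d-1)$-conjugacy to all orbits of the $d$-dimensional cells that are close to broken ones. This step does not use contractibility. What remains of the orbit space of a contractible cell is a compact manifold homotopy equivalent to the circle. In Section~\ref{cores} we extend the conjugacy over it by topological rigidity. Section~\ref{word}, which contains the proofs of Theorems~\ref{words} and~\ref{undec}, is independent of Sections~\ref{graded}--\ref{cores}.

\section{Graded homeomorphisms}\label{graded}

\subsection{Basic definitions}

\begin{Defin}
A homeomorphism $F$ of a compact metric space $X$ is called graded if its set $\Omega$ of fixed points is finite and there is a continuous function $\varphi:X\to\R$ which takes integer values $\lambda_p=\varphi(p)$ on $\Omega$ and satisfies $\varphi(Fx)<\varphi(x)$ for $x\notin\Omega$.
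\end{Defin}

Choose disjoint neighborhoods of the fixed points so small that $F$ sends no point of one into another. Outside their union $\varphi-\varphi F$ has a positive lower bound. Therefore
\begin{itemize}
\item[$(*)$] an orbit segment along which $\varphi$ varies sufficiently little stays in a prescribed neighborhood of a single fixed point.
\end{itemize}
In particular, every orbit has a backward limit $\alpha(x)\in\Omega$ and a forward limit $\omega(x)\in\Omega$. The sets $W^u_p$, $W^s_q$, $H(p,q)$ are defined as usual. If $p\neq q$ and $H(p,q)\neq\emptyset$, then $\lambda_p>\lambda_q$.

\begin{Prop}\label{passage}
Let $y_\nu\to y$, $F^{N_\nu}y_\nu\to y'$ and $N_\nu\to+\infty$. Then $\lambda_{\omega(y)}\geq\lambda_{\alpha(y')}$. In the case of equality $\omega(y)=\alpha(y')$, and for every neighborhood $O$ of this point there is $J$, depending only on $y,y',O$, such that $F^iy_\nu\in O$ for $J\leq i\leq N_\nu-J$ and all large $\nu$.
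\end{Prop}
\begin{demo}
For such $i$ we have $\varphi(F^Jy_\nu)\geq\varphi(F^iy_\nu)\geq\varphi(F^{N_\nu-J}y_\nu)$. The outer terms tend to $\varphi(F^Jy)$ and $\varphi(F^{-J}y')$. For large $J$ these numbers are close to $\lambda_{\omega(y)}$ and $\lambda_{\alpha(y')}$. This proves the inequality, and the rest follows from $(*)$.
\end{demo}

\begin{Cor}\label{tail}
If $y_\nu\in W^s_q$, $y_\nu\to y$ and $\lambda_{\omega(y)}\leq\lambda_q$, then $y\in W^s_q$ and $F^{J_\nu}y_\nu\to q$ whenever $J_\nu\to+\infty$. The symmetric assertion holds for $W^u_p$.
\end{Cor}
\begin{demo}
Apply Proposition~\ref{passage} with $N_\nu\geq2J_\nu$ so large that $F^{N_\nu}y_\nu\to q$.
\end{demo}

\subsection{Broken orbits}\label{broken}

For $j\in\Z$ put $V_j=\{x:\lambda_{\alpha(x)}>j\geq\lambda_{\omega(x)}\}$. This set consists of the orbits on which $\varphi$ takes values on both sides of $j+\frac12$, so it is open. The points of a compact subset of $V_j$ cross this level in bounded time. Every orbit in $V_j$ meets the compact set $\{x:\varphi(x)\geq j+\frac12\geq\varphi(Fx)\}\subset V_j$. Hence $\widehat V_j=V_j/F$ is compact and metrizable, and $V_j\to\widehat V_j$ is a covering.

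A {\it generalized orbit} from $p$ to $q\neq p$ is a sequence $z=(o_1,\dots,o_k)$ of orbits $o_i\subset H(p_{i-1},p_i)$, where $p=p_0,p_1,\dots,p_k=q$ are distinct fixed points. The orbits $o_i$ are its {\it pieces}, and $z$ is {\it broken} if $k\geq2$. For each $j$ with $\lambda_q\leq j<\lambda_p$ exactly one piece lies in $V_j$. Thus the set $Z(p,q)$ of generalized orbits is a subset of $\prod_{\lambda_q\leq j<\lambda_p}\widehat V_j$, and we give it the induced topology. Equivalently, $z_\nu\to z$ if every point of every piece of $z$ is a limit of points of pieces of $z_\nu$. The unbroken orbits form a copy of $H(p,q)/F$. Denote the set of broken ones by $B(p,q)$.

\begin{Prop}\label{compact}
The spaces $Z(p,q)$ and $B(p,q)$ are compact.
\end{Prop}
\begin{demo}
Let $z_\nu\in Z(p,q)$ tend to a point $(o^j)$ of the product. Choose points $y^j_\nu$ of $z_\nu$ tending to $y^j\in o^j$. Fix $j$ with $\lambda_q<j<\lambda_p$. After passing to a subsequence there are two cases.

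In the first case $y^j_\nu\in W^s_r$ and $y^{j-1}_\nu\in W^u_r$ for a fixed point $r$ with $\lambda_r=j$. Then $o^j\subset W^s_r$ and $o^{j-1}\subset W^u_r$ by Corollary~\ref{tail}.

In the second case $y^{j-1}_\nu=F^{N_\nu}y^j_\nu$. If $N_\nu$ is bounded, then $o^j=o^{j-1}$. Proposition~\ref{passage} excludes $N_\nu\to-\infty$. If $N_\nu\to+\infty$, it gives $j\geq\lambda_{\omega(y^j)}\geq\lambda_{\alpha(y^{j-1})}\geq j$, so again $o^j\subset W^s_r$ and $o^{j-1}\subset W^u_r$ for some $r$ with $\lambda_r=j$.

By Corollary~\ref{tail} also $o^{\lambda_p-1}\subset W^u_p$ and $o^{\lambda_q}\subset W^s_q$. Hence $(o^j)$ is a generalized orbit. If all $z_\nu$ are broken, the first case occurs for some $j$, and the limit is broken.
\end{demo}

Let $b=(o_1,\dots,o_k)$ be broken, and choose {\it marks} $x_i\in o_i$. Since the maps $V_j\to\widehat V_j$ are coverings, every $z$ near $b$ contains a unique point $y_i(z)$ near $x_i$, and each piece of $z$ contains one of these points. If $y_i(z)$ and $y_{i+1}(z)$ lie on one piece, define the {\it transit time} $N_i(z)$ by $y_{i+1}(z)=F^{N_i(z)}y_i(z)$. Otherwise put $N_i(z)=\infty$; in this case $y_i(z)\in W^s_{p_i}$ and $y_{i+1}(z)\in W^u_{p_i}$ by Corollary~\ref{tail}. By the argument just given, the $N_i$ are continuous functions near $b$ with values in $\mathbb N\cup\{\infty\}$.

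Let $\Gamma_i^N\subset X\times X$ be the graph of $F^N$ for finite $N$, and let $\Gamma_i^\infty=W^s_{p_i}\times W^u_{p_i}$. The map $z\mapsto(y(z),N(z))$ identifies a neighborhood of $b$ with a neighborhood of $(x;\infty,\dots,\infty)$ in the set of solutions of
\begin{equation}\label{sys}
y_1\in W^u_p,\qquad (y_i,y_{i+1})\in\Gamma_i^{N_i}\quad(1\leq i<k),\qquad y_k\in W^s_q.
\end{equation}

\begin{Defin}
We say that $F$ has the gluing property if every marked broken orbit has a neighborhood, called a chart, homeomorphic to $U\times T$ by a map whose second component is $N=(N_1,\dots,N_{k-1})$. Here $U$ is a neighborhood of $x$ in $\prod_iH(p_{i-1},p_i)$, and $T=\{R,R+1,\dots,\infty\}^{k-1}$ for some $R$.
\end{Defin}

Charts can be taken arbitrarily small. The broken orbits in a chart form the set $U\times\partial T$, where $\partial T$ consists of the points with at least one infinite coordinate. The complement of any neighborhood of $\partial T$ in $T$ is finite.

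\begin{Prop}\label{limits}
Let unbroken orbits $z_\nu$ tend to $z=(o_1,\dots,o_k)$, $k\geq1$, and let points $y_{i,\nu}\in z_\nu$ tend to $x_i\in o_i$. Take arbitrary points $y_\nu\in z_\nu$ and write $y_\nu=F^{J_{i,\nu}}y_{i,\nu}$. After passing to a subsequence, one of the following holds:
\begin{itemize}
\item[a)] $J_{i,\nu}$ is a constant $J$ for some $i$;
\item[b)] for some $0\leq i\leq k$ we have $J_{l,\nu}\to+\infty$ for $l\leq i$ and $J_{l,\nu}\to-\infty$ for $l>i$.
\end{itemize}
In case a) $y_\nu\to F^Jx_i$, and in case b) $y_\nu\to p_i$.
\end{Prop}
\begin{demo}
The alternative holds because $J_{i,\nu}-J_{i+1,\nu}=N_i(z_\nu)\to+\infty$. Case a) is clear. Case b) follows from Proposition~\ref{passage} for $0<i<k$ and from Corollary~\ref{tail} for $i=0,k$.
\end{demo}

\subsection{Properties of diffeomorphisms from the class $\mathcal G(M^n)$}

Let $f\in\mathcal G(M^n)$, and let $F$ be an iterate of $f$ fixing all periodic points. The invariant manifolds are embedded submanifolds, and there are no cycles~\cite{Sm67},~\cite{Pa}. Cells have positive dimension, so $\lambda_p>\lambda_q$ whenever there is a cell from $p$ to $q$. Consequently $\bigcup_{\lambda_p\leq j}W^u_p$ is an attractor with the dual repeller $\bigcup_{\lambda_p>j}W^s_p$ (see the filtration theorem in~\cite[Ch.~2]{Sh}). There is a continuous function $\varphi_j$ that equals $0$ on this attractor, equals $1$ on the repeller and strictly decreases along all other orbits~\cite{Co}. The function $\varphi=\varphi_0+\dots+\varphi_{n-1}$ shows that $F$ is graded, with $\varphi(p)=\dim W^u_p$. By Propositions~\ref{compact} and~\ref{limits}, the sets $M_d$ are compact.

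\begin{Prop}\label{glue}
The diffeomorphism $F$ has the gluing property.
\end{Prop}
\begin{demo}
Put $r=p_i$, $0<i<k$. The point $(r,r)$ is a hyperbolic fixed point of $F^{-1}\times F$ with unstable manifold $\Gamma_i^\infty$ and stable manifold $W^u_r\times W^s_r$. The graphs $\Gamma_i^0$ and $\Gamma_i^1$ meet this stable manifold transversally at $(r,r)$, and $(F^{-1}\times F)(\Gamma_i^N)=\Gamma_i^{N+2}$.

Fix a small neighborhood of $r$ and a large $J$. Consider the pairs $(y,F^Ny)$ near $(x_i,x_{i+1})$ for which $F^Jy,\dots,F^{N-J}y$ stay in this neighborhood. By the $\lambda$-lemma~\cite{Pa}, they form a disk that converges in the $C^1$ topology, as $N\to\infty$, to a neighborhood of $(x_i,x_{i+1})$ in $\Gamma_i^\infty$. By Proposition~\ref{passage}, for large $N$ all points of $\Gamma_i^N$ near $(x_i,x_{i+1})$ belong to this disk.

The solutions of~(\ref{sys}) with a given $N$ form the intersection of
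$$W^u_p\times\Gamma_1^{N_1}\times\dots\times\Gamma_{k-1}^{N_{k-1}}\times W^s_q\subset(M^n\times M^n)^k$$
with the product of the $k$ diagonals. Near the marked point the first submanifold depends continuously on $N\in T$ in the $C^1$ topology. For $N=(\infty,\dots,\infty)$ it equals $\prod_i(W^u_{p_{i-1}}\times W^s_{p_i})$, and the intersection is transversal because $f$ is Morse-Smale. The implicit function theorem with the parameter $N$ gives the chart.
\end{demo}

\begin{Prop}\label{category}
A diffeomorphism $f\in\mathcal G(M^n)$ has finitely many cells. Suppose that $F$ preserves each of them. There is an associative multiplication of composable cells such that all unbroken orbits close enough to a broken orbit with pieces in $a_1,\dots,a_k$ lie in $a_1\cdots a_k$.
\end{Prop}
\begin{demo}
We use induction on $d=\lambda_p-\lambda_q$. Assume that there are finitely many cells of dimension less than $d$, and choose $F$ preserving them. Consider $b\in B(p,q)$ with marks $x\in a_1\times\dots\times a_k$ and a chart with connected $U$. For finite $N\in T$ the points $y_1(z)$, $z\in U\times\{N\}$, lie in one cell $\kappa(x,N)$.

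The germ of the function $\kappa(x,\cdot)$ at $(\infty,\dots,\infty)$ is locally constant in $x$, since nearby marks define the same functions $y_i$, $N_i$. Hence this germ is the same for all $x\in a_1\times\dots\times a_k$. Replacing $x_l$ by $Fx_l$ for all $l>i$ adds one to $N_i$ and changes neither $y_1$ nor the other transit times. Therefore, when all coordinates of $N$ are large, $\kappa(x,N)$ does not change if one of them is increased by one. So the germ is a constant $\kappa(a_1,\dots,a_k)$. Replacing all $x_l$ by $Fx_l$ shows that this cell is $F$-invariant.

By compactness, the unbroken orbits in some neighborhood of $B(p,q)$ lie in finitely many $F$-invariant cells. The other components of $H(p,q)/F$ are open and compact subsets of the complement of this neighborhood, so they are finite in number. If such a component were covered by infinitely many cells, each of them would project onto it homeomorphically and would be compact. This contradicts condition (3), and finiteness follows.

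Put $a_1a_2=\kappa(a_1,a_2)$. A broken orbit with pieces in $a_1,\dots,a_k$ is a limit of broken orbits with two pieces, lying in $\kappa(a_1,\dots,a_i)$ and $\kappa(a_{i+1},\dots,a_k)$. The latter are limits of unbroken orbits. Hence $\kappa(a_1,\dots,a_k)=\kappa(a_1,\dots,a_i)\,\kappa(a_{i+1},\dots,a_k)$, where $\kappa(a)=a$. This gives associativity and the last assertion.
\end{demo}

The product does not change if $F$ is replaced by its iterate, since the new transit times form a subfamily of the old ones. It is defined in topological terms. Thus $f$ induces an automorphism of $\mathcal C_f$, and a conjugacy between two diffeomorphisms induces an isomorphism of their categories that conjugates these automorphisms.

From now on $F=f^m$ preserves all periodic points and all cells, and $F'=g^m=\Phi^m$. Objects associated with $F'$ are marked by a prime.

\subsection{The canonical flow}\label{model}

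By~(\ref{canon}), the function $\varphi'=\sum_p\lambda_pt_p$ has negative derivative along the flow outside the vertices. Hence $F'$ is graded. The set $H'(p,q)$ is the union of the open simplices with first vertex $p$ and last vertex $q$. The sets $a'$, where $a$ runs over the cells from $p$ to $q$, are open and closed in it.

Every trajectory in $a'$ meets the set $C_a=\{y\in a':t_p=t_q\}$ exactly once. In the coordinates $u_r=t_r/t_p$, $r\neq p,q$, this set is a union of orthants, one for each factorization of $a$. Put $\rho=\sum_ru_r$ on $C_a$, and extend $\rho$ to $a'$ as a function constant on trajectories. We obtain
\begin{equation}\label{cone}
a'\cong C_a\times\R,
\end{equation}
where the flow acts by translations of $\R$, and $C_a$ is the open cone with radial coordinate $\rho$ over the compact polyhedron $L_a=C_a\cap\{\rho=1\}$. The polyhedron $L_a$ is empty exactly when $a$ is not a product of two cells. The functions $\rho$ are invariant under $f_\#$, and hence under $g$.

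\begin{Prop}\label{glue2}
The homeomorphism $F'$ has the gluing property. All unbroken orbits close enough to a broken orbit with pieces in $a_1',\dots,a_k'$ lie in $(a_1\cdots a_k)'$.
\end{Prop}
\begin{demo}
For $v\in H'(p,r)$ and $w\in H'(r,q)$ define $v*w\in H'(p,q)$ as follows. Join the strings of $v$ and $w$. In the resulting simplex take the point whose coordinates from $p$ to $r$ are proportional to those of $v$, and whose coordinates from $r$ to $q$ are proportional to those of $w$. This operation is continuous and associative, and it commutes with the flow.

The set $O_i=\{t_{p_{i-1}}>0,\ t_{p_i}>0\}$ is an invariant open neighborhood of $x_i$. Let $\pi_i:O_i\to H'(p_{i-1},p_i)$ be the map that deletes the vertices before $p_{i-1}$ and after $p_i$ and normalizes the remaining coordinates. It is continuous and commutes with the flow. A solution of~(\ref{sys}) with $y_i\in O_i$ is recovered from $N$ and the points $w_i=\pi_i(y_i)$ by the formula
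$$y_i=\cdots*(F')^{N_{i-2}+N_{i-1}}w_{i-2}*(F')^{N_{i-1}}w_{i-1}*w_i*(F')^{-N_i}w_{i+1}*\cdots,$$
where factors with infinite exponents are omitted. Conversely, this formula gives a solution for all $w_i\in H'(p_{i-1},p_i)$ and all $N$. It is continuous in $(w,N)$. Indeed, by~(\ref{canon}) the coordinates of $y_i$ at the vertices before $p_l$ (if $l<i$), or after $p_l$ (if $l\geq i$), tend to zero as $N_l\to\infty$. Thus $(w,N)$ is a chart. The second assertion is read off from the same formula.
\end{demo}

\section{Extension of a conjugacy to a neighborhood of the broken orbits}\label{ends}

Let $h$ be a $(d-1)$-conjugacy. Denote by $Z$ and $B$ the disjoint unions of the spaces $Z(p,q)$ and $B(p,q)$ with $\lambda_p-\lambda_q=d$, and define $Z'$, $B'$ similarly for $F'$. Pieces of broken orbits lie in $M_{d-1}$, so $h$ induces a homeomorphism $\hat h:B\to B'$. The diffeomorphism $f$ generates an action of $\Z/m$ on $Z$. This action is free, because pieces contain no periodic points.

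\begin{Defin}
An extension over an open set $O\subset Z$ is a pair $(\hat e,e)$ with the following properties:
\begin{itemize}
\item[1)] $\hat e:O\to Z'$ is an open embedding that equals $\hat h$ on $O\cap B$ and sends unbroken orbits to unbroken ones;
\item[2)] $e$ is a continuous map into $K$ of the union of the unbroken orbits from $O$, which satisfies $eF=F'e$ and induces $\hat e$ on these orbits;
\item[3)] if $z_\nu\in O\setminus B$ tend to $b\in O\cap B$ and $y_\nu\in z_\nu$ tend to a point $y$ of a piece of $b$, then $e(y_\nu)\to h(y)$.
\end{itemize}
The extension is equivariant if $f(O)=O$ and $ef=ge$.
\end{Defin}

We use the following form of local contractibility, which holds in all dimensions (see~\cite[Theorem~5.1]{EK}).

\begin{st}\label{EK}
Let $\Lambda,\Lambda^+\subset\R^d$ be compact sets with $\Lambda\subset int\,\Lambda^+$. For every $\varepsilon>0$ there is $\delta>0$ such that each embedding $\Lambda^+\to\R^d$ moving points by less than $\delta$ coincides on $\Lambda$ with a homeomorphism of $\R^d$ moving points by less than $\varepsilon$.
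\end{st}

\begin{Prop}\label{extension}
There is an equivariant extension over some neighborhood of $B$.
\end{Prop}
\begin{demo}
{\bf Step 1.} {\it Extensions in a chart.} Take $b\in B$ with marks $x_i$, and mark $\hat h(b)$ by the points $h(x_i)$. Choose charts $O_b\cong U\times T$ and $O'_b\cong U'\times T$ at these orbits. We may take $O_b$ so small that $U\cong\R^d$, the sets $f^j(O_b)$, $0\leq j<m$, are disjoint, $\hat h(O_b\cap B)\subset O'_b$, and $y_i'(\hat hz)=h(y_i(z))$ on $O_b\cap B$. Since $hF=F'h$, the map $\hat h$ preserves the transit times.

Let $\hat e$ be an open embedding of an open subset of $O_b$ into $O'_b$ that preserves $N$ and agrees with $\hat h$ on $B$. Then the formula
\begin{equation}\label{lift}
e(F^Jy_i(z))=(F')^Jy_i'(\hat ez),\qquad J\in\Z,\quad 1\leq i\leq k,
\end{equation}
is consistent for different $i$ and defines an extension. Property 3) holds because each piece of an orbit in the chart contains one of the points $y_i$.

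Conversely, every extension has this form near each point $b_1\in O_b\cap B$ of its domain. Indeed, as an unbroken $z$ tends to $b_1$, the points $e(y_i(z))$ and $y_i'(\hat ez)$ of the orbit $\hat ez$ both tend to $h(y_i(b_1))$. So they coincide for $z$ near $b_1$. This gives~(\ref{lift}) and shows that $N$ is preserved.

{\bf Step 2.} {\it There is an extension over $O_b$.} Write $\hat h(u,t)=(h_t(u),t)$ for $t\in\partial T$. Let $\theta:T\to\partial T$ replace the first of the largest coordinates by $\infty$. This is a continuous retraction: the points of $T\setminus\partial T$ are isolated, and if $t_\nu\to t\in\partial T$, then the largest coordinate of $t_\nu$ is eventually one of those that are infinite in $t$. Put
$$\hat e_b(u,t)=(h_{\theta(t)}(u),t).$$
This map is the pullback along $\theta$ of the open embedding $\hat h:U\times\partial T\to U'\times\partial T$. Hence it is an open embedding, and it is an extension by Step 1.

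{\bf Step 3.} {\it Patching.} Suppose that an equivariant extension $\hat e$ is given near an $f$-invariant compact set $A\subset B$, and let $C\subset O_b\cap B$ be compact. We construct an equivariant extension near $A\cup\bigcup_jf^j(C)$.

The embedding $\phi=\hat e_b^{-1}\hat e$ is defined on a neighborhood $W\subset O_b$ of $A\cap C$ and is the identity on $W\cap B$. By Step 1 we may assume that $\phi(u,t)=(\phi_t(u),t)$. The space $T$ is compact and totally disconnected. So $\partial T$ can be covered by finitely many disjoint open and closed sets $T_l\subset T$ for which there are compact sets $\Lambda_l\subset int\,\Lambda_l^+$ in $U$, possibly empty, with
$$A\cap C\cap(U\times T_l)\subset int\,\Lambda_l\times T_l,\qquad\Lambda_l^+\times T_l\subset W.$$
As $t\in T_l$ approaches $\partial T$, the embeddings $\phi_t$ tend to the inclusion uniformly on $\Lambda_l^+$. By Statement~\ref{EK}, for all but finitely many $t\in T_l\setminus\partial T$ there are homeomorphisms $\psi_t$ of $U\cong\R^d$ that equal $\phi_t$ on $\Lambda_l$ and tend uniformly to the identity as $t$ approaches $\partial T$. For all other $t\in T$ put $\psi_t=id$. Then $\psi(u,t)=(\psi_t(u),t)$ is a homeomorphism of $O_b$ that is the identity on $O_b\cap B$ and equals $\phi$ near $A\cap C$.

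By Step 1, $\hat e_b\psi$ is an extension over $O_b$. Together with its lift~(\ref{lift}), it coincides with the given extension on a neighborhood $W_1$ of $A\cap C$. Choose an invariant neighborhood $O_A$ of $A$ and a neighborhood $O_C\subset O_b$ of $C$ with $O_A\cap O_C\subset W_1$. Use the given extension on $O_A$, use $\hat e_b\psi$ on $O_C$, and transfer the latter to the disjoint sets $f^j(O_C)$ by the rule $ef=ge$. The result is an equivariant local homeomorphism into $Z'$. On the compact set $A\cup\bigcup_jf^j(C)$ it equals $\hat h$ and is therefore injective. Hence it is injective on some invariant neighborhood of this set.

{\bf Step 4.} Cover $B$ by finitely many compact sets, each lying in one of the charts $O_b$. Starting with $A=\emptyset$, apply Step 3 to these sets in turn.
\end{demo}

\section{Classification of cellular diffeomorphisms and their embedding into flows}\label{cores}

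\subsection{Two results from the topology of manifolds}

A polyhedron $L$ is a {\it homology $k$-manifold} if $H_*(L,L\setminus x;\Z)\cong H_*(\R^k,\R^k\setminus0;\Z)$ for all $x\in L$.

\begin{st}\label{CE}
If a locally compact polyhedron $L$ is a homology manifold, then $L\times\R$ is a topological manifold.
\end{st}

For $\dim L\leq3$ the polyhedron $L$ is itself a manifold. For $\dim L\geq4$ the statement follows from the Cannon--Edwards theorem~\cite{Ca},~\cite{Ed}: a polyhedral homology manifold of dimension at least five is a manifold if the links of its vertices are simply connected. In $L\times\R$ these links are suspensions of connected polyhedra.

\begin{st}\label{rigid}
Let $Y$, $Y'$ be compact topological $d$-manifolds homotopy equivalent to the circle. Every homotopy equivalence $Y\to Y'$ that restricts to a homeomorphism $\partial Y\to\partial Y'$ is homotopic, relative to $\partial Y$, to a homeomorphism.
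\end{st}

This is the Borel conjecture for the group $\Z$. For $d=4$ see~\cite[Section~11.5]{FQ}; a proof for all $d\geq4$, with arbitrary boundary and without orientability assumptions, is given in~\cite[Section~3]{DH}. For $d\leq2$ the statement is classical. For $d=3$ the Poincar\'e conjecture and~\cite[Theorem~5.2]{He} show that $Y$ and $Y'$ are disk bundles over the circle. The boundary homeomorphism takes a meridian to a meridian, so it extends to a homeomorphism. The extension is homotopic to the given map relative to $\partial Y$, because $Y'$ is aspherical and the connected boundary carries $\pi_1(Y)$.

\subsection{Proof of Lemma~\ref{key}}

Let $a\subset H(p,q)$ be a $d$-dimensional cell, and let $l$ be its period under $f$. We construct a homeomorphism $h:a\to a'$ with $hf^l=g^lh$, and transfer it to the cells $f^j(a)$ by the rule $hf=gh$. We do this for one cell in each $f$-orbit of $d$-dimensional cells.

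If $d=1$, then $a$ and $a'$ are lines on which $f^l$ and $g^l$ act without fixed points. These two maps are conjugate, and we pass to Step 4. In Steps 1--3 we assume that $d\geq2$.

{\bf Step 1.} {\it Cutting off the ends.} Let $(\hat e,e)$ be an equivariant extension over a neighborhood $O$ of $B$, given by Proposition~\ref{extension}. Let $Z_a\subset Z$ be the set of generalized orbits whose pieces lie in cells with product $a$, and define $Z'_a$ similarly. These sets are open and closed by Propositions~\ref{category} and~\ref{glue2}, and $\hat h(B\cap Z_a)=B'\cap Z'_a$. After shrinking $O$ we may assume that $\hat e(O\cap Z_a)\subset Z'_a$ for all $a$.

The set $Z'_a\setminus\hat e(O)$ is a compact subset of $a'/F'$. So it lies in $\{\rho<\rho_0\}$ for some $\rho_0>0$. Put
$$\widetilde Y'=a'\cap\{\rho\leq\rho_0\},\qquad E=e^{-1}(a'\cap\{\rho\geq\rho_0\}),\qquad \widetilde Y=a\setminus e^{-1}(a'\cap\{\rho>\rho_0\}).$$
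The quotient $\widetilde Y'/F'$ is compact. Hence $\widetilde Y/F$ is the complement of an open neighborhood of $B\cap Z_a$ in $Z_a$, and it is compact too. The set $E$ is closed in $a$, because the complement of $\{\rho<\rho_0\}/F'$ in $Z'_a$ is a compact subset of $\hat e(O)$. The map $e$ is a homeomorphism onto its image, so~(\ref{cone}) gives
$$a=\widetilde Y\cup E,\qquad\Sigma:=\widetilde Y\cap E\cong L_a\times\R,\qquad E\cong\Sigma\times[\rho_0,\infty),$$
and $\Sigma$ is bicollared in $a$. The sets $\widetilde Y$, $E$ are invariant under $f^l$, and $\widetilde Y'$ is invariant under $g^l$.

{\bf Step 2.} {\it The spaces $Y=\widetilde Y/f^l$ and $Y'=\widetilde Y'/g^l$ are compact $d$-manifolds homotopy equivalent to the circle.} The space $L_a\times\R^2$ is homeomorphic to an open subset of the manifold $a$. Hence $L_a$ is a homology $(d-2)$-manifold, and $\Sigma$ is a manifold by Statement~\ref{CE}. So $\widetilde Y$ is a manifold with boundary $\Sigma$. It is a deformation retract of $a$, and therefore contractible. The group generated by $f^l$ acts on it freely, properly discontinuously and cocompactly. This proves the claim for $Y$.

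A homotopy equivalence $Y\to S^1$ lifts to a proper homotopy equivalence $\widetilde Y\to\R$. By Poincar\'e--Lefschetz duality,
$$H_i(\widetilde Y,\Sigma)\cong H^{d-i}_c(\widetilde Y)\cong H_c^{d-i}(\R).$$
This group is $\Z$ for $i=d-1$ and vanishes otherwise. Since $\widetilde Y$ is contractible, $\Sigma$ is non-empty and has the homology of $S^{d-2}$. The same is then true of $L_a$. It follows that the cone $C_a$ is a homology manifold, including at its apex. By Statement~\ref{CE}, $a'\cong C_a\times\R$ is a manifold. Thus $\widetilde Y'$ is a contractible manifold with boundary $e(\Sigma)$, and the claim for $Y'$ follows.

{\bf Step 3.} {\it Extension over $\widetilde Y$.} Since $\widetilde Y'$ is contractible, $e|_\Sigma$ extends to a continuous map $\widetilde Y\to\widetilde Y'$ that intertwines $f^l$ and $g^l$. The induced map $Y\to Y'$ is an isomorphism on fundamental groups, hence a homotopy equivalence, and it restricts to a homeomorphism of the boundaries. By Statement~\ref{rigid} it is homotopic, relative to the boundary, to a homeomorphism. Lifting the homotopy, we get a homeomorphism $\widetilde Y\to\widetilde Y'$ that intertwines $f^l$ and $g^l$ and equals $e$ on $\Sigma$. Together with $e|_E$ it defines $h:a\to a'$. By equivariance of $e$, the transferred maps also agree with $e$ on the orbits close to $B$.

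{\bf Step 4.} {\it Continuity.} We have obtained a bijection $h:M_d\to K_d$ with $hf=gh$, continuous on the compact set $M_{d-1}$ and on each $d$-dimensional cell. Let points $y_\nu$ of a $d$-dimensional cell tend to $y\in M_d$. It suffices to find a subsequence with $h(y_\nu)\to h(y)$.

By Proposition~\ref{compact} we may assume that the $F$-orbits $z_\nu$ of $y_\nu$ tend to some $z=(o_1,\dots,o_k)$. Choose $y_{i,\nu}\in z_\nu$ tending to $x_i\in o_i$. Then $h(y_{i,\nu})\to h(x_i)$. For $k=1$ this is continuity on the cell, and for $k\geq2$ it is property 3) of the extension. In particular, the orbits $h(z_\nu)$ tend to $(h(o_1),\dots,h(o_k))$. Now apply Proposition~\ref{limits} to $F$ and to $F'$. The integers $J_{i,\nu}$ are the same for both. In case a) we get $y=F^Jx_i$ and $h(y_\nu)\to(F')^Jh(x_i)=h(y)$. In case b) we get $y=p_i$ and $h(y_\nu)\to p_i=h(y)$.

So $h$ is continuous. As $M_d$ is compact, $h$ is a homeomorphism. \hfill$\diamond$

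\subsection{Proof of Theorems~\ref{class} and~\ref{emb}}

Applying Lemma~\ref{key} for $d=1,\dots,n$ gives a conjugacy between $f$ and $f_\#\Phi^1$. We have already seen that conjugate diffeomorphisms have isomorphic pairs $(\mathcal C_f,f_\#)$.

For the converse we check that $\mathcal C_f$ determines the indices. Step 2 shows that $L_a\neq\emptyset$ if $\dim a\geq2$. Hence every cell is a product of one-dimensional cells. Also, every point $p$ with $\lambda_p>0$ is the beginning of some cell. So $\lambda_p$ is the largest length of a string of cells beginning at $p$. An isomorphism of pairs therefore preserves the indices. It induces a simplicial isomorphism $K_f\to K_{\tilde f}$ that conjugates the canonical flows and the periodic maps. This proves Theorem~\ref{class}.

Suppose that $f=X^1$. The flow commutes with $f$, so it preserves the finite set $\Omega_f$ and, by continuity, fixes each of its points. It then preserves every set $H(p,q)$ and every component of this set. Hence $f$ preserves every cell. Conversely, if a cellular $f$ preserves every cell, then $f_\#=id$. If $h$ is the conjugacy from Theorem~\ref{class}, then $f$ embeds into the flow $h^{-1}\Phi^sh$. For any cellular $f$ the iterate $f^m$ embeds into $h^{-1}\Phi^{ms}h$. This proves Theorem~\ref{emb}. \hfill$\diamond$

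\section{Embedding into flows and the word problem}\label{word}

\subsection{A flow with a prescribed cell}

The next statement is due to J.~Stallings; see~\cite{DR}.

\begin{st}\label{stall}
Every finitely presented group is the fundamental group of a compact connected two-dimensional polyhedron in $\R^4$.
\end{st}

Let $n\geq5$. Taking smooth regular neighborhoods of such a polyhedron in $\R^{n-1}$, we obtain compact connected domains $P_0\subset P_1\subset P_2$ and a closed ball $D\supset P_2$, each contained in the interior of the next. Here $\pi_1(P_0)=G$, and the inclusions between the domains $P_i$ are homotopy equivalences. Put $Q=\partial P_2$.

\begin{Prop}\label{trap}
On $M^n$ there is a smooth Morse-Smale flow $X^t$ without closed trajectories, with a source $\alpha$, a sink $\omega$ and a smooth embedding $D\subset W^u_\alpha$, such that $D$ is transversal to the flow and meets each trajectory at most once, $P_1\subset W^s_\omega$, and $Q\cap W^s_\omega=\emptyset$.
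\end{Prop}
\begin{demo}
Take a Morse function $\psi$ and a trajectory of $-\nabla\psi$ going from a local maximum $\alpha$ to a local minimum $\omega$. Around a segment of this trajectory choose a box $D\times[-1,1]\subset W^u_\alpha\cap W^s_\omega$ with coordinates $(x,s)$. After an affine change of $\psi$ we may assume that $\psi=-s$ in the box and that the trajectories are vertical there. We may also make the metric Euclidean in the box without changing the trajectories.

Let $\beta:D\to[0,1]$ be a smooth function that vanishes near $P_1\cup\partial D$ and satisfies $\beta^{-1}(1)=Q$. Let $\eta\geq0$ be a smooth function supported in $(0,1)$ such that the first critical point $s_0$ of $-s-\eta(s)$ is a strict local minimum. Then $\eta(s_0)>0$. Put $\psi_1=\psi-\beta(x)\eta(s)$ and identify $D$ with $D\times\{0\}$.

For the field $-\nabla\psi_1$, the backward trajectories from $D$ and the forward trajectories from $P_1$ are the same as before. The forward trajectories from $Q$ are vertical and tend to $Q\times\{s_0\}$, where $\psi_1$ has a strict local minimum. They therefore enter a small neighborhood of this set that does not contain $\omega$, is bounded by a regular level of $\psi_1$, and cannot be left.

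All these properties persist under $C^1$-small perturbations of the field. Approximate $\psi_1$ by a Morse function, and then its gradient field by a Morse-Smale field without closed trajectories~\cite{Sm61}.
\end{demo}

From now on we write $(x,s)$ for the point $X^s(x)$, $x\in D$, $s\in\R$. Let $\Pi$ be the component of $D\cap W^s_\omega$ containing $P_1$. It does not meet $Q$, so
\begin{equation}\label{incl}
P_0\subset\Pi\subset int\,P_2.
\end{equation}
The set $P_2\times\R$ is closed in $W^u_\alpha\setminus\alpha$, and its frontier there is $Q\times\R$. Hence $c=\Pi\times\R$ is a cell of $X^1$.

\subsection{Insertion of a saddle and a sink along a loop}

Fix $0<\varepsilon<dist(P_0,\partial P_1)$. Let $\zeta$ be a smooth function on $[0,\infty)$ with $\zeta(0)=1$, $\zeta'<0$ on $(0,\frac12)$ and $\zeta=0$ on $[\frac12,\infty)$. Let $\chi^t$ be the flow on $\R^{n-1}\times\R$ given by
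$$\dot x=-\zeta(|x|^2/\varepsilon^2+s^2)\,x,\qquad\dot s=1-2\zeta(|x|^2/\varepsilon^2+s^2).$$
Its field equals $\partial/\partial s$ outside a compact subset of $\{|x|<\varepsilon,\ |s|<1\}$. It has two equilibria, both hyperbolic: a sink $\omega_1=(0,-s_1)$ and a saddle $\sigma=(0,s_1)$ of index one. One unstable separatrix of $\sigma$ goes to $\omega_1$, and the other is the ray $\ell=\{0\}\times(s_1,\infty)$. The function $|x|$ strictly decreases wherever $x\neq0$ and $\zeta\neq0$. So every trajectory off the axis comes from $s=-\infty$, and it either tends to an equilibrium or goes to $s=+\infty$.

Let $k\geq1$, and let $\gamma:\R\to int\,P_0$ be a smooth curve of period $k$. The diffeomorphism $\Psi_\gamma(x,s)=(x+\gamma(s),s)$ commutes with the shift of $s$ by $k$. Hence $\Psi_\gamma\chi^k\Psi_\gamma^{-1}$ equals this shift outside a compact subset of the invariant tube $\{|x-\gamma(s)|<\varepsilon\}\subset int\,P_1\times\R$. We can therefore define a diffeomorphism of $M^n$ by
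$$f_{\gamma,k}=\begin{cases}\Psi_\gamma\chi^k\Psi_\gamma^{-1}&\text{on }P_1\times\R,\\ X^k&\text{elsewhere}.\end{cases}$$
We keep the names $\omega_1$, $\sigma$ for its two new fixed points, and put $\ell_\gamma=\Psi_\gamma(\ell)$.

\begin{Prop}\label{loop}
\begin{itemize}
\item[a)] $f_{\gamma,k}$ is a Morse-Smale diffeomorphism that satisfies the Palis conditions, is isotopic to the identity and preserves each of its cells.
\item[b)] If the loop $\gamma|_{[0,k]}$ is contractible in $P_0$, then $f_{\gamma,k}$ is topologically conjugate to $f_{\gamma_0,k}$ for any constant curve $\gamma_0$, and it embeds into a topological flow.
\item[c)] If $f_{\gamma,k}$ embeds into a topological flow, then the loop $\gamma|_{[0,k]}$ represents a central element of $G$.
\end{itemize}
\end{Prop}
\begin{demo}
Write $f=f_{\gamma,k}$. This map differs from $X^k$ only on a compact subset of the invariant set $c$.

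a) The invariant manifolds of the old saddles do not meet $c$ and are unchanged. The set $W^s_\sigma\setminus\sigma$ lies in the basin of $\alpha$, and $W^u_\sigma\setminus\sigma$ lies in the basins of $\omega$ and $\omega_1$. Thus every orbit tends to hyperbolic fixed points in both directions, all intersections are transversal, and there are no cycles. So $f$ is Morse-Smale~\cite[Ch.~2]{Sh}.

Condition (1) is clear. Condition (2) holds because $f$ is the time $k$ map of a local flow near each fixed point. Condition (3) holds because the intersections between saddles are those of $X^k$. Deforming the field of $\chi^t$ linearly to $\partial/\partial s$ gives an isotopy from $f$ to $X^k$.

The cells outside $c$ are invariant under $X^t$. The cells that begin or end at a new fixed point lie in the tube and are invariant under $\Psi_\gamma\chi^t\Psi_\gamma^{-1}$. The remaining set $c\cap H(\alpha,\omega)$ is the increasing union of the backward iterates of the connected set $(\Pi\times(1,\infty))\setminus\ell_\gamma$. So it is a single invariant cell.

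b) Join $\gamma$ to $\gamma_0$ by a smooth family of $k$-periodic curves in $int\,P_0$. By a), this gives a $C^1$-continuous path of Morse-Smale diffeomorphisms. By structural stability they are all conjugate. For a constant curve the fields of $\Psi_{\gamma_0}\chi^t\Psi_{\gamma_0}^{-1}$ and $X^t$ agree outside a compact subset of the tube. Hence $f_{\gamma_0,k}$ is the time $k$ map of a smooth flow.

c) Let $f=\Theta^1$ for a topological flow $\Theta^t$. This flow commutes with $f$, so it fixes each fixed point of $f$ and preserves each stable and unstable manifold. The set $c$ is a component of the complement of the old fixed points and the invariant manifolds of the old saddles. Hence $\Theta^t$ preserves $c$. It also preserves $\mathcal U=c\cap W^s_\omega$ and the separatrix $\ell_\gamma\subset\mathcal U$.

Every orbit in $\mathcal U$ eventually enters $\Pi\times(1,\infty)$, where $f$ is the shift by $k$. Therefore
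$$\mathcal U/f\cong\Pi\times(\R/k\Z),$$
and $\ell_\gamma$ projects onto the loop $s\mapsto(\gamma(s),s)$, $0\leq s\leq k$. The flow induces an action of the circle $\R/\Z$ on $\mathcal U/f$. For $y\in\ell_\gamma$ the path $\Theta^t(y)$, $0\leq t\leq1$, joins $y$ to $f(y)$ within the line $\ell_\gamma$. So this loop is homotopic to an orbit of the circle action.

An orbit of a circle action is central in the fundamental group: applying the action to any loop at the base point gives a map of a torus in which the two loops commute. Thus $\gamma|_{[0,k]}$ is central in $\pi_1(\Pi)$. By~(\ref{incl}), the composition $\pi_1(P_0)\to\pi_1(\Pi)\to\pi_1(P_2)$ is an isomorphism, so the loop is central in $G$.
\end{demo}

\subsection{Proof of Theorems~\ref{words} and~\ref{undec}}

Represent the generators of $G$ by smooth loops in $int\,P_0$ that have a common base point and are constant near their ends. For a word $w$ let $\gamma_w$ be the corresponding concatenation, rescaled to have period one. Put $f_w=f_{\gamma_w,1}$. Then $f_w^k=f_{\gamma_w,k}$, and the loop $\gamma_w|_{[0,k]}$ represents $w^k$. Since $G$ has trivial center, Proposition~\ref{loop} gives i) and ii). If $w=1$, then $f_w$ is conjugate to $f_\varnothing$ by b). Conversely, if $f_w$ is conjugate to $f_\varnothing$, then it embeds into a flow, and $w=1$ by ii). This proves Theorem~\ref{words}.

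To pass to algebraic maps we use the following criterion of R.~Ma\~n\'e~\cite{Ma}.

\begin{st}\label{mane}
A diffeomorphism $u$ of a closed manifold satisfies Axiom A and the strong transversality condition if and only if the induced map $u^*$ of the cotangent bundle has no bounded orbit outside the zero section.
\end{st}

Such diffeomorphisms are structurally stable~\cite{Ro}. By compactness, the condition on $u^*$ is equivalent to the existence of $N$ such that
\begin{equation}\label{cert}
\max_{|i|\leq N}\|(u^*)^i\xi\|>2\quad\text{for every unit covector }\xi.
\end{equation}

Let $G_0$ be a finitely presented group with unsolvable word problem~\cite{No},~\cite{Bo}. The group $G=G_0*\Z$ has trivial center and unsolvable word problem. Take $M^n=S^n$. The conditions of Proposition~\ref{trap} are $C^1$-open. So we may choose the field of $X^t$ to be polynomial with rational coefficients, and the embedding of $D$ to be a normalized polynomial map with rational coefficients. Choose $\varepsilon$ rational, and choose $\zeta$ and the generating loops computable together with their derivatives. Then, given $w$, the map $f_w$ and its derivative can be computed with any prescribed accuracy.

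For a polynomial map $\mathbf P$ with rational coefficients consider
$$u_\tau=\frac{(1-\tau)f_w+\tau\mathbf P}{|(1-\tau)f_w+\tau\mathbf P|},\qquad0\leq\tau\leq1.$$
Call a pair $(\mathbf P,N)$ {\it good} if for all $\tau$ the denominator does not vanish on $S^n$, the derivative of $u_\tau$ is everywhere invertible, and $u_\tau$ satisfies~(\ref{cert}). The second requirement makes $u_\tau$ a diffeomorphism, since $S^n$ is simply connected.

These requirements are strict inequalities for computable continuous functions on compact sets. So a good pair can be recognized as good in finite time. Good pairs exist: $f_w$ satisfies~(\ref{cert}) for some $N$, and $\mathbf P$ can be taken arbitrarily $C^1$-close to $f_w$. Testing all pairs in parallel, we find a good one. All the maps $u_\tau$ are then structurally stable, so $u_1=\mathbf P/|\mathbf P|$ is conjugate to $u_0=f_w$. The map $u_1$ satisfies Axiom A and strong transversality and has a finite non-wandering set. Hence it is Morse-Smale, and it satisfies the Palis conditions because $f_w$ does.

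We have described an algorithm that converts a word $w$ into an algebraic Morse-Smale diffeomorphism conjugate to $f_w$. By properties ii) and iii) of Theorem~\ref{words}, an algorithm for either problem in Theorem~\ref{undec} would solve the word problem in $G$. This proves Theorem~\ref{undec}. \hfill$\diamond$

\end{document}
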